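\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\conti}[1]{\bm{\mathcal{#1}}}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of the permuton limit of Baxter permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga and Maazoun proved that uniform Baxter permutations converge to a random measure on the unit square, the \emph{Baxter permuton}. We give a short, self-contained proof. Viennot's bijection encodes a Baxter permutation by a planar walk with bounded steps. We observe that the inversions of the permutation are then given by an exact discrete form of the perturbed Tanaka equation. An elementary martingale estimate shows that, up to a small probability, each inversion is decided by boundedly many positions of the walk, and convergence follows. This argument uses no planar maps, no stochastic calculus and none of the general theory of walks in cones. The same estimate in continuous time identifies the limit with the one constructed by Borga and Maazoun.
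\end{abstract}

\section{Introduction and main results}

Baxter permutations arose in 1964 from a question on commuting functions \cite{Bax}. A permutation $\sigma$ of $[n]=\{1,\dots,n\}$ is \emph{Baxter} when no triple $i<t<k$ satisfies
\begin{equation}\label{eq:baxter}
\sigma(t+1)<\sigma(i)<\sigma(k)<\sigma(t)\qquad\text{or}\qquad\sigma(t)<\sigma(k)<\sigma(i)<\sigma(t+1).
\end{equation}
Dokos and Pak \cite{DP} asked for the limit shape of these permutations. Borga and Maazoun found it in \cite{BM20}, with complete proofs in \cite{BM22}. See the survey \cite{BFW} for later developments.

Their answer is stated in terms of \emph{permutons}, which are the probability measures on $[0,1]^2$ whose two marginals are uniform. Permutons form a compact set $\mathcal M$ for the weak topology. The permuton $\mu_\sigma$ of a permutation $\sigma$ of $[n]$ spreads mass $1/n$ uniformly on each square $[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$. Our goal is a simpler proof of the main theorem of \cite{BM20}.\footnote{As in \cite{BM20}, bold letters stand for random objects.}

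\begin{theorem}[Borga and Maazoun]\label{thm:main}
If $\bm\sigma_n$ is uniform among the Baxter permutations of $[n]$, then $\mu_{\bm\sigma_n}$ converges in distribution to a random permuton $\bm\mu_B$.
\end{theorem}

\begin{remark}
Three comments on the scope of the proof.
\begin{enumerate}
\item Beyond basic probability, it uses Donsker's theorem, the local central limit theorem, Skorokhod's representation theorem and the Lindstr\"om--Gessel--Viennot determinant.
\item It gives $\bm\mu_B$ as an explicit function of a Brownian excursion in the quadrant, and the convergence is joint with that of the encoding walk (Theorem~\ref{thm:joint}). We check separately that $\bm\mu_B$ is the coalescent Baxter permuton of \cite{BM20} (Theorem~\ref{thm:sde}).
\item We do not treat the other results of \cite{BM20,BM22}, on local limits and on bipolar orientations.
\end{enumerate}
\end{remark}

The proof in \cite{BM20,BM22} has four stages, and we replace each of them.
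\begin{itemize}
\item \emph{Encoding.} That proof passes through bipolar orientations, using the bijections of \cite{BBF,KMSW}, and identifies a tree of the dual map with a coalescent-walk process. Here the walk and the coalescent-walk process are read directly from the permutation (Section~\ref{sec:discrete}).
\item \emph{The unconditioned limit.} That proof shows that subsequential limits solve a stochastic differential equation (SDE), and invokes the pathwise uniqueness theorem of \cite{Pro,CHK}. Here both steps are replaced by one inequality for random walks (Theorem~\ref{thm:euler}).
\item \emph{Conditioning.} That proof relies on the limit theorems for walks in cones of \cite{DeW,DuW}. Here an exact ballot formula suffices (Lemma~\ref{lem:ballot}).
\item \emph{The permuton.} That proof solves the SDE driven by an excursion, shows that the solutions define a total order, and compares patterns of every size. Here only pairs of indices appear, and the limit comes from a Cauchy sequence in $L^1$ (Appendix~\ref{app:main}).
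\end{itemize}

We now say where our ingredients come from. The idea of reading inversions from the signs of one-dimensional walks driven by a planar walk is due to Borga and Maazoun, who build on Gwynne, Holden and Sun \cite{GHS}. We also keep their formula for the permuton and their use of absolute continuity. Borga \cite{Bor} later built such walks from generating trees, without maps, for semi-Baxter and strong-Baxter permutations. Our encoding is Viennot's \cite{Vie}, a restriction of the Fran\c con--Viennot bijection \cite{FV}; see \cite{LL} for an account. Lemma~\ref{lem:ballot} is a form of the classical product formula for non-intersecting paths, and Gillet \cite{Gil} used such formulas to prove invariance principles. Theorem~\ref{thm:euler} is a discrete relative of the uniqueness arguments of Yamada and Watanabe \cite{YW}, Nakao \cite{Nak} and Le Gall \cite{LG}. These were applied to the perturbed Tanaka equation in \cite{FIKP}, and Ngo and Taguchi \cite{NT} used them to obtain a logarithmic rate for Euler schemes with a discontinuous diffusion coefficient. To our knowledge, the new points are the exact recursion of Proposition~\ref{prop:coal}, the discrete estimate through the Euclidean norm, and the resulting route to Theorem~\ref{thm:main}.

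\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:discrete} contains the combinatorics. Section~\ref{sec:conv} states the main estimate, handles the conditioning and describes the limit. The estimate is proved in Appendix~\ref{app:euler}, and Theorem~\ref{thm:main} in Appendix~\ref{app:main}. Appendix~\ref{app:sde}, which is not needed for Theorem~\ref{thm:main}, identifies the limit.

\section{Baxter permutations, walks in the quadrant and coalescent-walk processes}\label{sec:discrete}

\subsection{Viennot's bijection}

Represent a permutation $\sigma$ of $[n]$ by the word $\sigma^{-1}(1)\cdots\sigma^{-1}(n)$, in which the letter $i$ sits at position $\sigma(i)$. For $t\in[n]$, let $\omega_t$ be obtained from this word by replacing each maximal block of letters $\ge t$ by a \emph{hole} $\circ$. The hole hiding the letter $t$ is called \emph{active} and is written $\bullet$. Let $X_t$ and $Y_t$ be its ranks among the holes, counted from the left and from the right respectively. Set $W_t=(X_t,Y_t)$ and $Q=(0,\infty)^2$. Then $W_t\in Q$ and $W_1=W_n=(1,1)$.

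For $t<n$ we record three bits. We set $a_t=1$ if the letter $t$ has a larger left neighbour, $b_t=1$ if it has a larger right neighbour, and $c_t=1$ if the letter $t+1$ lies to its right. Otherwise the bits are $0$.

\begin{definition}
A \emph{code} of size $n$ is a sequence $(a_t,b_t,c_t)_{1\le t<n}$ in $\{0,1\}^3$ such that the walk started at $(1,1)$ with steps
\begin{equation}\label{eq:step}
(a_t+c_t-1,\ b_t-c_t)
\end{equation}
stays in $Q$ and ends at $(1,1)$.
\end{definition}

\begin{proposition}[Viennot]\label{prop:bij}
The map $\sigma\mapsto(a_t,b_t,c_t)_{t<n}$ is a bijection from Baxter permutations of $[n]$ to codes of size $n$. The walk of the code of $\sigma$ is $(W_t)_{t\in[n]}$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:baxter} says that, on the way from the letter $t$ to the letter $t+1$, one meets a letter $k>t+1$ and later a letter $i<t$. Such letters exist exactly when $\omega_{t+1}$ has a hole strictly between $t$ and $\bullet$. Hence $\sigma$ is Baxter if and only if each $\omega_{t+1}$ is obtained from $\omega_t$ by the following rule.
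\begin{quote}
Replace $\bullet$ by $\circ^{a_t}\,t\,\circ^{b_t}$. Then activate the nearest hole to the left of $t$ if $c_t=0$, and the nearest hole to the right of $t$ if $c_t=1$.
\end{quote}
After the replacement there are $X_t-1+a_t$ holes to the left of $t$ and $Y_t-1+b_t$ to its right. So the rule moves $W_t$ by \eqref{eq:step}, and the hole to be activated exists if and only if this step lands in $Q$. Thus the bits of a Baxter permutation form a code, and they determine the permutation because $\omega_1=\bullet$.

Conversely, given a code, apply the rule $n-1$ times starting from $\bullet$. One hole remains, which we fill with $n$. Holes are never adjacent. Each hole of the $t$-th word ends up filled with a non-empty block of letters $\ge t$, and the active one receives $t$. The successive words are therefore the words $\omega_t$ of the resulting permutation. This permutation is Baxter and has the given code.
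\end{proof}

\subsection{The coalescent-walk process of a Baxter permutation}

For $z\in\R$ and $(x,y)\in\R^2$, set
\[
f(z,(x,y))=\begin{cases}y&\text{if }z>0,\\-x&\text{if }z\le0.\end{cases}
\]
For $1\le i<t\le n$, let $H^{(i)}_t$ be the number of holes of $\omega_t$, active or not, to the left of the letter $i$. Set $Z^{(i)}_t=H^{(i)}_t-X_t+1$. These walks play the role of the coalescent-walk process of \cite{BM20}.

\begin{proposition}\label{prop:coal}
Let $\sigma$ be Baxter and $i<t$. Then $\sigma(i)>\sigma(t)$ if and only if $Z^{(i)}_t>0$. Moreover $Z^{(i)}_{i+1}\in\{0,1\}$ and, if $t<n$,
\[
Z^{(i)}_{t+1}=Z^{(i)}_t+f\big(Z^{(i)}_t,\,W_{t+1}-W_t\big).
\]
\end{proposition}

\begin{proof}
Both $\sigma(i)>\sigma(t)$ and $H^{(i)}_t\ge X_t$ mean that $\bullet$ is to the left of $i$ in $\omega_t$. No hole separates $i$ from $\bullet$ in $\omega_{i+1}$, so $Z^{(i)}_{i+1}\in\{0,1\}$. If $\bullet$ is to the right of $i$ in $\omega_t$, the rule does not change $H^{(i)}$. If it is to the left, the rule changes $H^{(i)}$ by $a_t+b_t-1=(X_{t+1}-X_t)+(Y_{t+1}-Y_t)$.
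\end{proof}

\begin{example}
For $\sigma=41352$ the word is $25314$, and we get
\[
\begin{array}{c|ccccc}
t&1&2&3&4&5\\\hline
\omega_t&\bullet&{\bullet}1{\circ}&2{\bullet}1{\circ}&2{\circ}31{\bullet}&2{\bullet}314\\
a_tb_tc_t&110&011&101&000&\\
W_t&(1,1)&(1,2)&(1,2)&(2,1)&(1,1)\\
Z^{(1)}_t&&1&1&0&1
\end{array}
\]
The last row says that $\sigma(4)$ is the only value larger than $\sigma(1)$.
\end{example}

\section{Convergence to the Baxter permuton}\label{sec:conv}

Let $\nu$ be the law of the step \eqref{eq:step} for three independent fair bits. It gives mass $1/4$ to $(0,0)$ and mass $1/8$ to each of $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. In particular $\nu$ is symmetric. Call \emph{lazy step} a variable equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Under $\nu$, each coordinate is a lazy step, and so is their sum.

Let $\bm S=(\bm S_t)_{t\ge-1}$ be a $\nu$-walk with $\bm S_{-1}=(0,0)$; this starting time is convenient in \eqref{eq:density} below. Let $\bm W^n$ be the walk of $\bm\sigma_n$. By Proposition~\ref{prop:bij}, it is a $\nu$-walk started at $(1,1)$ at time $1$, conditioned to stay in $Q$ and to be at $(1,1)$ at time $n$.

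\subsection{The unconditioned walk}

We approximate the recursion of Proposition~\ref{prop:coal} by an Euler scheme with a fixed number $k$ of steps. For $w_0,\dots,w_k\in\R^2$, set
\[
\Phi_k(w_0,\dots,w_k)=z_k,\qquad\text{where}\quad z_0=0,\quad z_{l+1}=z_l+f(z_l,w_{l+1}-w_l).
\]
We apply $\Phi_k$ to a longer sequence $(w_0,\dots,w_N)$ by sampling it at the times $\lfloor lN/k\rfloor$, and to a path on $[s,t]$ by sampling it at the times $s+l(t-s)/k$, for $0\le l\le k$.

The function $\Phi_k$ is positively homogeneous. Each of $z_1,\dots,z_k$ is given by one of finitely many non-zero linear forms in $(w_0,\dots,w_k)$, selected by the signs of the earlier ones. Hence
\begin{equation}\label{eq:cont}
\ind{\Phi_k>0}\text{ is locally constant outside a finite union of hyperplanes.}
\end{equation}

The following estimate is the core of the paper. Its proof is in Appendix~\ref{app:euler}.

\begin{theorem}\label{thm:euler}
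Fix a starting value $\bm Z_0\in\{0,1\}$ and let $\bm Z_{t+1}=\bm Z_t+f(\bm Z_t,\bm S_{t+1}-\bm S_t)$. There is an absolute constant $C$ such that, for all $N\ge k\ge2$,
\[
\E\big|\bm Z_N-\Phi_k(\bm S_0,\dots,\bm S_N)\big|\le\frac{C\sqrt N}{\log k}.
\]
\end{theorem}

Call a sequence $(w_0,\dots,w_N)$ \emph{$k$-bad} if, for $z_0=0$ or for $z_0=1$, the full recursion $z_{t+1}=z_t+f(z_t,w_{t+1}-w_t)$ gives $\ind{z_N>0}\ne\ind{\Phi_k(w_0,\dots,w_N)>0}$. This property depends only on the increments of the sequence.

\begin{corollary}\label{cor:bad}
We have $\displaystyle\lim_{k\to\infty}\limsup_{N\to\infty}\P\big((\bm S_0,\dots,\bm S_N)\text{ is $k$-bad}\big)=0$.
\end{corollary}

\begin{proof}
Fix one of the two starting values, and $\eta>0$. If the two indicators differ, then $|\bm Z_N|\le|\bm Z_N-\Phi_k(\bm S_0,\dots,\bm S_N)|$. By Markov's inequality, this has probability at most
\[
\P\big(|\bm Z_N|\le\eta\sqrt N\big)+\frac{C}{\eta\log k}.
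\]
Given the past, each increment of $\bm Z$ is a lazy step, so these increments are i.i.d.\ and the central limit theorem applies. Let $N\to\infty$, then $k\to\infty$, then $\eta\to0$.
\end{proof}

\subsection{The conditioned walk}

Let $p_m(w)$ be the probability that $m$ independent $\nu$-steps sum to $w$. Let $q_m(w)$ be the probability that a $\nu$-walk started at $(1,1)$ stays in $Q$ for $m$ steps and ends at $w$. Set $h(x,y)=xy(x+y)$.

\begin{lemma}\label{lem:ballot}
For $m\ge0$ and $w\in Q\cap\Z^2$, we have $\displaystyle q_m(w)=\frac{64\,h(w)}{(m+1)(m+2)^2}\,p_{m+2}(w)$.
\end{lemma}

\begin{proof}
Consider three paths started at $0,1,2$, with respective steps $1-a_t$, $c_t$, $b_t$. By \eqref{eq:step}, their two consecutive differences form the walk, which stays in $Q$ if and only if the paths never meet. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the number of such triples ending at $l_0<l_1<l_2$ is $\det\big[\binom m{l_i-j}\big]_{0\le i,j\le2}$. By Pascal's rule, column additions turn the row of an endpoint $l$ into
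\[
\left(\tbinom{m+2}l,\tbinom{m+1}{l-1},\tbinom m{l-2}\right)=\tbinom{m+2}l\left(1,\ \tfrac l{m+2},\ \tfrac{l(l-1)}{(m+1)(m+2)}\right).
\]
By Vandermonde's formula, the determinant equals
\[
\frac{h(l_1-l_0,\,l_2-l_1)}{(m+1)(m+2)^2}\prod_{i=0}^2\binom{m+2}{l_i}.
\]
Sum over the endpoints with $(l_1-l_0,l_2-l_1)=w$. The products of binomials add up to $8^{m+2}p_{m+2}(w)$, and it remains to divide by $8^m$.
\end{proof}

Let $\conti W=(\conti X,\conti Y)$ be a planar Brownian motion started at the origin, with unit variances and correlation $-1/2$. Let $g_t$ be the density of $\conti W(t)$. The covariance matrix of $\nu$ is half that of $\conti W(1)$. Accordingly, let $\conti W_n$ be the piecewise linear function on $[0,1]$ with $\conti W_n(0)=0$ and $\conti W_n(i/n)=\sqrt{2/n}\,\bm W^n_i$ for $i\in[n]$.

\begin{proposition}\label{prop:cond}
\leavevmode
\begin{enumerate}
\item[(a)] Let $i=i_n$ and $j=j_n$ be integers with $i/n\to s$ and $j/n\to t$, where $0<s<t<1$. There is a constant $K$ such that, for $n$ large and every set $B$ of sequences,
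\[
\P\big((\bm W^n_i,\dots,\bm W^n_j)\in B\big)\le K\,\P\big((\bm S_i,\dots,\bm S_j)\in B\big)^{1/2}.
\]
\item[(b)] For the topology of locally uniform convergence on $(0,1)$, $\conti W_n$ converges in distribution to a continuous process $\conti W_e$. For $0<s<t<1$, the law of $\conti W_e|_{[s,t]}$ has the following density with respect to that of $\conti W|_{[s,t]}$:
\begin{equation}\label{eq:exc}
\Lambda(w)=\frac{4\,h(w(s))\,h(w(t))}{s^3(1-t)^3}\,\frac{g_{1-t}(w(t))}{g_1(0)}\,\ind{w([s,t])\subset Q}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By the Markov property and the symmetry of $\nu$, the probability that $(\bm W^n_i,\dots,\bm W^n_j)$ equals a given sequence $(w_i,\dots,w_j)$ in $Q$ is
\[
q_{i-1}(w_i)\,\prod_{r=i}^{j-1}\nu(w_{r+1}-w_r)\;\frac{q_{n-j}(w_j)}{q_{n-1}(1,1)}.
\]
Since $\bm S_i$ has law $p_{i+1}$, Lemma~\ref{lem:ballot} shows that the density with respect to $(\bm S_i,\dots,\bm S_j)$ is
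\begin{equation}\label{eq:density}
\bm\Lambda_n=\frac{64\,h(\bm S_i)}{i(i+1)^2}\,\frac{q_{n-j}(\bm S_j)}{q_{n-1}(1,1)}\,\ind{\bm S_i,\dots,\bm S_j\in Q}.
\end{equation}
The $\nu$-walk is irreducible and aperiodic on $\Z^2$. So the local central limit theorem \cite[Chapter~2]{LaL} gives $\frac m2p_m(w)-g_1(\sqrt{2/m}\,w)\to0$, uniformly in $w\in\Z^2$. Write $\kappa=\sqrt{2/n}$ and apply Lemma~\ref{lem:ballot} twice more. With a uniform error term, we obtain
\[
\bm\Lambda_n=\frac{4\,h(\kappa\bm S_i)\,h(\kappa\bm S_j)}{s^3(1-t)^3}\left(\frac{g_{1-t}(\kappa\bm S_j)}{g_1(0)}+o(1)\right)\ind{\bm S_i,\dots,\bm S_j\in Q}.
\]
Every moment of $\kappa\bm S_i$ and $\kappa\bm S_j$ is bounded in $n$. Hence $\bm\Lambda_n$ is bounded in $L^2$, and (a) follows from the Cauchy--Schwarz inequality.

For (b), take $i=\lfloor ns\rfloor$ and $j=\lceil nt\rceil$. By the theorems of Donsker and Skorokhod, we may choose a copy of $\bm S$ for each $n$ so that the rescaled walks converge almost surely to $\conti W$, uniformly on $[0,1]$. The minima of $\conti X$ and $\conti Y$ on $[s,t]$ are almost surely non-zero. So $\bm\Lambda_n\to\Lambda(\conti W)$ almost surely, and in $L^1$ by the $L^2$ bound. This proves convergence in distribution on $[s,t]$ to the law \eqref{eq:exc}. These limit laws are necessarily consistent under restriction, so they define $\conti W_e$ on $(0,1)$, and (b) follows.
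\end{proof}

\begin{remark}
The function $h$ is harmonic for $\conti W$, positive in $Q$ and zero on its boundary, and \eqref{eq:exc} is the usual description of the \emph{Brownian excursion of correlation $-1/2$ in the quadrant}. This is the process used in \cite{BM20}: there it appears as the limit in \cite[Theorem~4]{DuW}, a theorem which also covers our walk. Our proofs use only \eqref{eq:exc}.
\end{remark}

\subsection{The limiting permuton}

Let $\mathsf T=\{(s,t):0<s<t<1\}$. We think of a measurable function $J:\mathsf T\to[0,1]$ as a table of inversions, and set
\begin{equation}\label{eq:phi}
\varphi_J(t)=\int_0^t\big(1-J(s,t)\big)\,ds+\int_t^1J(t,u)\,du,\qquad\mu[J]=(\mathrm{Id},\varphi_J)_*\Leb,
\end{equation}
where $\Leb$ is the Lebesgue measure on $[0,1]$. Define
\[
\bm J_k(s,t)=\ind{\Phi_k(\conti W_e|_{[s,t]})>0}.
\]
The next statement contains Theorem~\ref{thm:main}. It is proved in Appendix~\ref{app:main}.

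\begin{theorem}\label{thm:joint}
As $k\to\infty$, $\bm J_k$ converges in $L^1(\Omega\times\mathsf T)$ to a limit $\bm J$, where $\Omega$ is the underlying probability space. The measure $\bm\mu_B:=\mu[\bm J]$ is almost surely a permuton, and $(\conti W_n,\mu_{\bm\sigma_n})$ converges in distribution to $(\conti W_e,\bm\mu_B)$.
\end{theorem}

Write $\conti W_e=(\conti X_e,\conti Y_e)$. In \cite{BM20}, the limit is built from the solutions of the perturbed Tanaka equations
\begin{equation}\label{eq:sde}
d\conti Z^{(s)}(t)=\ind{\conti Z^{(s)}(t)>0}\,d\conti Y_e(t)-\ind{\conti Z^{(s)}(t)\le0}\,d\conti X_e(t),\qquad\conti Z^{(s)}(s)=0.
\end{equation}
Namely, it is given by \eqref{eq:phi} applied to the table $\ind{\conti Z^{(s)}(t)\ge0}$. By the following result and Fubini's theorem, that permuton is almost surely equal to ours. The proof is in Appendix~\ref{app:sde}.

\begin{theorem}\label{thm:sde}
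For each $s\in(0,1)$, equation \eqref{eq:sde} has a unique continuous solution on $[s,1)$ adapted to the completed filtration of $(\conti W_e(t)-\conti W_e(s))_{t\ge s}$. For almost every $(s,t)\in\mathsf T$, almost surely, $\conti Z^{(s)}(t)\ne0$ and $\bm J(s,t)=\ind{\conti Z^{(s)}(t)>0}$.
\end{theorem}

\appendix

\section{The proof of Theorem~\ref{thm:euler}}\label{app:euler}

The difference between the recursion and its Euler scheme moves only when the two follow different coordinates of $\bm S$. At those times the pair makes a two-dimensional step, so its distance $R$ to the origin has a drift of order $1/R$. The total drift is $O(\sqrt N)$, and this limits how much the difference can move.

For $0\le t<N$, let $\underline t$ be the largest sampling time $\lfloor lN/k\rfloor$ that is at most $t$. Then $t-\underline t\le N/k$. Define
\[
\bm Z'_0=0,\qquad\bm Z'_{t+1}=\bm Z'_t+f(\bm Z'_{\underline t},\,\bm S_{t+1}-\bm S_t).
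\]
Since $f$ is linear in its second argument, $\bm Z'_N=\Phi_k(\bm S_0,\dots,\bm S_N)$. Each of $\bm Z$ and $\bm Z'$ is a walk with i.i.d.\ lazy steps. Set
\[
\bm D_t=\bm Z_t-\bm Z'_t,\qquad\bm R_t=\sqrt{\bm Z_t^2+(\bm Z'_t)^2},\qquad\bm U_t=|\bm Z'_t-\bm Z'_{\underline t}|.
\]
Second moments give $\E\bm R_N\le\sqrt{N+1}$ and $\E\bm U_t\le\sqrt{N/k}$. Let $A_t$ be the event that exactly one of $\bm Z_t$ and $\bm Z'_{\underline t}$ is positive. It is determined by the walk up to time $t$.

\medskip
\noindent\emph{Step 1: the difference.} Outside $A_t$ we have $\bm D_{t+1}=\bm D_t$. On $A_t$, the increment of $\bm D$ is, up to sign, the sum of the coordinates of $\bm S_{t+1}-\bm S_t$, hence a lazy step. So for an integer $x\ge1$, the conditional drift of $|\bm D_t-x|$ is $\frac12\ind{A_t,\,\bm D_t=x}$. Since $|\bm D_0-x|\le x$,
\begin{equation}\label{eq:tanaka}
\E|\bm D_N|\le x+\E|\bm D_N-x|\le2x+\frac12\sum_{t<N}\P(A_t,\,\bm D_t=x).
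\end{equation}

\noindent\emph{Step 2: the norm.} Condition on the walk up to time $t$, and write $v=(\bm Z_t,\bm Z'_t)\in\Z^2$. The next step $\bm\xi$ of this pair is symmetric. So the conditional drift of $\bm R_t$ is
\[
\tfrac12\,\E\big[\,|v+\bm\xi|+|v-\bm\xi|-2|v|\,\big],
\]
and the bracket is non-negative. Suppose that $A_t$ holds and $v\ne0$. Choose $e\in\{(1,0),(0,1)\}$ with $(v\cdot e)^2\le|v|^2/2$. For $|r|\le1$ we have $|v+re|\le2|v|$, so
\[
\frac{d^2}{dr^2}|v+re|=\frac{|v|^2-(v\cdot e)^2}{|v+re|^3}\ge\frac1{16|v|}.
\]
Thus the bracket is at least $1/(16|v|)$ when $\bm\xi=\pm e$. This has probability $1/4$, because on $A_t$ the step $\bm\xi$ is a $\nu$-step up to the order and signs of its coordinates. Summing the drifts gives
\begin{equation}\label{eq:norm}
\sum_{t<N}\E\left[\frac{\ind{A_t,\,\bm R_t>0}}{\bm R_t}\right]\le128\,\E\bm R_N\le128\sqrt{N+1}.
\end{equation}

\noindent\emph{Step 3: averaging over $x$.} On $A_t$ we have $|\bm Z_t|+|\bm Z'_{\underline t}|=|\bm Z_t-\bm Z'_{\underline t}|\le|\bm D_t|+\bm U_t$, and so $\bm R_t\le|\bm D_t|+2\bm U_t$. Separating the cases $\bm U_t\le\bm D_t$ and $\bm U_t>\bm D_t$, we get for every $L>0$
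\begin{equation}\label{eq:compare}
\frac{\ind{A_t,\,\bm D_t\ge L}}{\bm D_t}\le3\,\frac{\ind{A_t,\,\bm R_t>0}}{\bm R_t}+\frac{\bm U_t}{L^2}.
\end{equation}
Take $L=k^{-1/4}\sqrt N\ge1$. The sum of $1/x$ over the integers $x\in[L,2\sqrt N]$ is at least $\log(2\sqrt N/\lceil L\rceil)\ge\frac14\log k$. Divide \eqref{eq:tanaka} by $x$, sum over these integers, and apply \eqref{eq:compare} and \eqref{eq:norm}:
\begin{align*}
\frac{\log k}4\,\E|\bm D_N|&\le4\sqrt N+\frac12\sum_{t<N}\E\left[\frac{\ind{A_t,\,\bm D_t\ge L}}{\bm D_t}\right]\\
&\le4\sqrt N+192\sqrt{N+1}+\frac{N\sqrt{N/k}}{2L^2}.
\end{align*}
The last term equals $\sqrt N/2$, which proves the theorem.\qed

\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:joint}}\label{app:main}

By Proposition~\ref{prop:cond}(b) and Skorokhod's theorem, we may assume that $\conti W_n\to\conti W_e$ almost surely, locally uniformly on $(0,1)$. We enlarge the probability space and sample each $\bm\sigma_n$ from its conditional law given its walk. Its table of inversions is
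\[
\bm I_n(s,t)=\ind{\bm\sigma_n(\lceil ns\rceil)>\bm\sigma_n(\lceil nt\rceil)},\qquad(s,t)\in\mathsf T.
\]

Fix $(s,t)\in\mathsf T$ and $k\ge2$. Let $i=\lceil ns\rceil$ and $j=\lceil nt\rceil$, with $n$ large. By Proposition~\ref{prop:coal}, unless $(\bm W^n_{i+1},\dots,\bm W^n_j)$ is $k$-bad,
\[
\bm I_n(s,t)=\ind{\Phi_k(\bm W^n_{i+1},\dots,\bm W^n_j)>0}.
\]
The right-hand side converges almost surely to $\bm J_k(s,t)$. Indeed, after rescaling, the $k+1$ sampled points converge to those of $\conti W_e|_{[s,t]}$. The latter have a joint density by \eqref{eq:exc}, so \eqref{eq:cont} applies. Proposition~\ref{prop:cond}(a) and Corollary~\ref{cor:bad} now give
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\P\big(\bm I_n(s,t)\ne\bm J_k(s,t)\big)=0.
\]
Integrate over $\mathsf T$, using the reverse Fatou lemma in $n$ and dominated convergence in $k$. For the norm of $L^1(\Omega\times\mathsf T)$, we find
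\[
\lim_{k\to\infty}\limsup_{n\to\infty}\|\bm I_n-\bm J_k\|=0.
\]
By the triangle inequality, $(\bm I_n)$ is a Cauchy sequence. Its limit $\bm J$ is also the limit of $(\bm J_k)$.

It remains to pass from inversions to permutons. For $j=\lceil nt\rceil$, counting the indices $i$ with $\bm\sigma_n(i)<\bm\sigma_n(j)$ in \eqref{eq:phi} gives
\[
\varphi_{\bm I_n}(t)=\frac{\bm\sigma_n(j)-1}n+\Big(t-\frac{j-1}n\Big).
\]
So $\mu[\bm I_n]$ is obtained from $\mu_{\bm\sigma_n}$ by moving the mass of each square vertically onto its diagonal. For every $1$-Lipschitz function $F$ on $[0,1]^2$, it follows that
\[
\left|\int F\,d\mu_{\bm\sigma_n}-\int F\,d\mu[\bm J]\right|\le\frac1n+\int_0^1|\varphi_{\bm I_n}-\varphi_{\bm J}|\le\frac1n+2\int_{\mathsf T}|\bm I_n-\bm J|.
\]
The right-hand side does not depend on $F$, and its expectation tends to $0$. Hence $\mu_{\bm\sigma_n}\to\mu[\bm J]$ in probability for the weak topology, on a space where $\conti W_n\to\conti W_e$ almost surely. Since $\mathcal M$ is closed, $\mu[\bm J]$ is almost surely a permuton.\qed

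\section{The proof of Theorem~\ref{thm:sde}}\label{app:sde}

This is the only place where we use stochastic calculus, for which we refer to \cite{RY}. We first consider the equation driven by Brownian motion,
\begin{equation}\label{eq:sdeBM}
d\conti Z=f(\conti Z,d\conti W),\qquad\conti Z(0)=0.
\end{equation}

\noindent\emph{Every solution is the limit of the Euler scheme.} Let $\conti Z$ solve \eqref{eq:sdeBM} in any filtration for which $\conti W$ is a Brownian motion. We claim that, for $T>0$ and $k\ge2$,
\begin{equation}\label{eq:eulerBM}
\E\big|\conti Z(T)-\Phi_k(\conti W|_{[0,T]})\big|\le C\sqrt T/\log k.
\end{equation}
By scaling, take $T=1$. Let $\underline t=\lfloor kt\rfloor/k$ and $\conti Z'(t)=\int_0^tf(\conti Z'(\underline r),d\conti W(r))$, so that $\conti Z'(1)=\Phi_k(\conti W|_{[0,1]})$. By L\'evy's characterization, $\conti Z$ and $\conti Z'$ are standard Brownian motions. Define $\bm D_t,\bm R_t,\bm U_t,A_t$ from them as in Appendix~\ref{app:euler}. The pointwise inequality \eqref{eq:compare} still holds, and $\E\bm U_t\le k^{-1/2}$.

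On $A_t$, the pair $(\conti Z,\conti Z')$ has infinitesimal covariance $\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$, which dominates half the identity. The function $\psi(v)=\sqrt{\varepsilon^2+|v|^2}$ is convex, with bounded gradient and Laplacian at least $1/\psi$. Applying It\^o's formula to $\psi$ and letting $\varepsilon\to0$, we get
\[
\E\int_0^1\frac{\ind{A_t,\,\bm R_t>0}}{\bm R_t}\,dt\le4\,\E\bm R_1\le4\sqrt2.
\]
The martingale $\bm D$ has bracket $d\langle\bm D\rangle_t=\ind{A_t}\,dt$. Let $\bm\ell^x$ be its local time at level $x>0$ and time $1$. Tanaka's formula gives $\E|\bm D_1|\le2x+\E\bm\ell^x$. Divide by $x$ and integrate over $[L,1]$, with $L=k^{-1/4}$. The occupation formula and \eqref{eq:compare} yield
\[
\frac{\log k}4\,\E|\bm D_1|\le2+\E\int_0^1\frac{\ind{A_t,\,\bm D_t\ge L}}{\bm D_t}\,dt\le2+12\sqrt2+1.
\]
This proves \eqref{eq:eulerBM}. In particular, a solution is unique and is adapted to the completed filtration of $\conti W$.

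\medskip
\noindent\emph{A solution exists.} Let $(\conti V,\conti Z)$ have the law of $\conti W$. Define a process $\conti W^*$, started at the origin, whose differential is $(d\conti V,d\conti Z)$ when $\conti Z>0$ and $(-d\conti Z,-d\conti V)$ otherwise. By L\'evy's characterization $\conti W^*$ has the law of $\conti W$, and by construction $d\conti Z=f(\conti Z,d\conti W^*)$. By \eqref{eq:eulerBM}, $\conti Z$ is an adapted functional of $\conti W^*$. The same functional of $\conti W$ solves \eqref{eq:sdeBM}.

\medskip
\noindent\emph{From Brownian motion to the excursion.} Fix $(s,t)\in\mathsf T$. The Gaussian vector $\conti W(s)$ is independent of the increments $(\conti W(r)-\conti W(s))_{s\le r\le t}$. Given these increments, it places the path inside $Q$ with positive probability, so the density \eqref{eq:exc} has a positive conditional expectation. Therefore the increments of $\conti W_e$ and of $\conti W$ on $[s,t]$ have equivalent laws.

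An equivalent change of measure preserves null sets, semimartingales, stochastic integrals and convergence in probability. So \eqref{eq:sde} has a unique adapted solution on each $[s,t]$, hence on $[s,1)$. For the same reason, $\conti Z^{(s)}(t)\ne0$ almost surely, and $\Phi_k(\conti W_e|_{[s,t]})\to\conti Z^{(s)}(t)$ in probability. Thus $\bm J_k(s,t)\to\ind{\conti Z^{(s)}(t)>0}$ in probability for every $(s,t)\in\mathsf T$. Since $\bm J_k\to\bm J$ in $L^1(\Omega\times\mathsf T)$, the theorem follows.\qed

\end{document}
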